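# Optimal thermodynamic uncertainty relations for multi-terminal systems with broken time-reversal symmetry beyond linear response

Claude

*Autonomous unpublished manuscript*

We determine how precise a current can be in an $N$-terminal conductor of noninteracting electrons in a magnetic field. The known bound $2\sin^2(\pi/N)$ on the uncertainty product of particle and heat currents is restricted to linear response. We derive bounds that hold at arbitrary bias, include floating probe terminals, and reduce to this value near equilibrium. For $N\ge4$, we show that the least entropy production per transferred particle at Fano factor $F\to0$ is $\ln_{\lfloor N/2\rfloor}(1/F)+\ln_{\lceil N/2\rceil}(1/F)+2+o(1)$, where $\ln_r$ is the $r$-fold logarithm. The precision can therefore grow as a tower of $\lfloor N/2\rfloor$ exponentials of the dissipation, and no faster. Furthermore, the bound on the particle current is optimal up to one absolute constant for all $N$ and all precisions.

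## I. INTRODUCTION

A precise steady current has a thermodynamic price. For classical Markov processes this price is set by the thermodynamic uncertainty relation (TUR) [1,2], which has become a standard tool for inferring dissipation and for constraining heat engines [3]. In units where the Boltzmann and Planck constants equal one, it reads

$$Q_J\equiv\frac{D\sigma}{J^2}\ge 2, \tag{1}$$

where $J$ is the mean current, $D$ is the variance of the transferred quantity per unit time, and $\sigma$ is the entropy production rate. Coherent conductors escape Eq. (1) in two ways. Pauli blocking suppresses the noise at large bias [4,5], and a magnetic field breaks the symmetry of the transmission probabilities [4].

The second mechanism is well understood in linear response. Brandner and Seifert bounded the asymmetry of the Onsager matrix of an $N$-terminal conductor [6]. From this, Macieszczak, Brandner and Garrahan obtained

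$$Q_J\ge\lambda\equiv2\sin^2(\pi/N) \tag{2}$$

for every current, and they posed the extension beyond linear response as an open problem [7]. Zhang, Liu, Lü and Su treated two conducting terminals and $N-2$ probes [8]. They bounded the particle and heat currents in terms of the effective Onsager coefficients and found that both bounds have the minimum $\lambda$.

Far from equilibrium, the strongest results concern the current of a single reservoir, with all temperatures and chemical potentials held fixed. For the particle current, Brandner and Saito proved [9,10]

$$\sigma\ge\psi\,|J|\operatorname{arsinh}(|J|/D), \tag{3}$$

with $\psi=2$ under time-reversal symmetry and $\psi\simeq0.852$ without it. For a reservoir that emits heat, Acciai and Sobrino proved that $Q_J$ exceeds a constant close to $0.69$, and they refined this constant for finite $N$ [11]. Relations for general currents use further information, such as ratios of transmission probabilities or the statistics of individual scattering events [12,13]. A chiral machine with three terminals and discrete strokes was treated in Ref. [14]. None of these results continues Eq. (2) to finite bias.

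The purpose of this paper is to find the trade-off between precision and dissipation when both mechanisms act together. We derive bounds valid at any bias for the particle current, Eq. (24), and for the heat current, Eq. (26). We then show that Eq. (24) is optimal at low and at high precision, and optimal up to an absolute constant in between, Eqs. (27), (31) and (32). At high precision the logarithm in Eq. (3) is replaced by an iterated logarithm, whose depth grows by one for every two terminals. Nested logarithms have appeared before in the work cost of dynamic cooling [15]. Here they are the exact limit on the precision of a steady current.

## II. MODEL AND THEORY

We consider noninteracting electrons in a conductor attached to $N\ge2$ reservoirs, with occupations

$$f_\alpha=\frac1{1+e^{\chi_\alpha}},\qquad \chi_\alpha(E)=\frac{E-\mu_\alpha}{T_\alpha},\qquad g_\alpha=f_\alpha(1-f_\alpha).$$

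The temperatures $T_\alpha>0$, the chemical potentials $\mu_\alpha$, the magnetic field and the numbers of channels are arbitrary. The scattering matrix $\mathsf S(E)$ is unitary, so the transmissions $\mathcal T_{\alpha\beta}(E)$ from $\beta$ to $\alpha$ obey $\sum_\beta\mathcal T_{\alpha\beta}=\sum_\beta\mathcal T_{\beta\alpha}$.

Let $j_\alpha=\sum_\beta\mathcal T_{\alpha\beta}(f_\alpha-f_\beta)$ be the spectral particle current leaving reservoir $\alpha$. A general current is defined by real weights $c_\alpha(E)$,

$$J=\int dE\sum_\alpha c_\alpha j_\alpha=\int dE\sum_{\alpha\beta}\mathcal T_{\alpha\beta}(c_\beta-c_\alpha)f_\beta . \tag{4}$$

We assume that $J\neq0$ and that the energy integrals converge absolutely. The entropy production is the current with weights $-\chi_\alpha$. By the sum rule it takes the known form [9,16]

$$\sigma=\int dE\sum_{\alpha\beta}\mathcal T_{\alpha\beta}K(f_\beta,f_\alpha), \tag{5}$$

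where

$$K(f,f')=h(f,f')+h(1-f,1-f'),\qquad h(u,v)=u\ln\frac uv-u+v\ge0 .$$

Let $\mathsf C$ and $\mathsf f$ be the diagonal matrices of weights and occupations in channel space, and put $\mathsf A=\mathsf C-\mathsf S^\dagger\mathsf C\mathsf S$. The noise is $D=\int dE\,\mathrm{tr}[\mathsf A\mathsf f\mathsf A(1-\mathsf f)]$ [17]. The integrand equals $\sum_a(\mathsf A^2)_{aa}g_a+\frac12\sum_{ab}|\mathsf A_{ab}|^2(f_a-f_b)^2$, and $(\mathsf A^2)_{aa}=\sum_b|\mathsf S_{ba}|^2(c_a-c_b)^2$. Hence

$$D\ge\int dE\sum_{\alpha\beta}\mathcal T_{\alpha\beta}(c_\beta-c_\alpha)^2g_\beta, \tag{6}$$

with equality when $\mathsf S$ is a permutation matrix.

The geometry of Ref. [8] has two conducting terminals $L,R$ and $N-2$ probes. A voltage-temperature probe adjusts $\mu_p$ and $T_p$ so that it draws neither particles nor energy. A voltage probe adjusts only $\mu_p$, and the heat it absorbs is counted in $\sigma$. We use the standard Langevin description of floating probes [17,18], in which these conditions also hold for the low-frequency fluctuations. As usual, the matrix of derivatives of the probe currents with respect to the probe parameters is assumed to be invertible.

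Adding multiples of the vanishing probe currents changes neither the mean nor the noise of the measured current. We choose these multiples so that the sum does not respond to the probe parameters to first order. By Eq. (4), this requires

$$\int dE\,\phi(E)\,g_p\sum_\alpha\mathcal T_{\alpha p}(c_p-c_\alpha)=0 . \tag{7}$$

For a voltage-temperature probe, $c_p$ is affine in $E$ and $\phi=1,E$. For a voltage probe, $c_p$ is constant and $\phi=1$. With these weights the feedback drops out, and Eqs. (4)–(6) apply to the measured current. In linear response the construction gives twice the effective diagonal Onsager coefficient, which is the noise used in Ref. [8].

Let $w(E)$ be the largest difference $|c_\alpha(E)-c_\beta(E)|$ between terminals that are linked, directly or through others, by transmission at energy $E$. With $w=\sup_Ew(E)$, we define the dimensionless precision and entropy cost

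$$x=\frac{w|J|}{D},\qquad z=\frac{w\sigma}{|J|},\qquad Q_J=\frac zx . \tag{8}$$

Any larger number may be used for $w$ in the lower bounds below.

The total particle current of a group of terminals has $w\le1$. The same holds for the particle current with voltage probes. In that case $c_L=1$ and $c_R=0$, and Eq. (7) makes each $c_p$ a weighted average of the other weights, so that $0\le c_p\le1$. With $w=1$, $x$ is the inverse Fano factor and $z$ is the entropy produced per transferred particle.

The sum rule allows us to decompose the transmissions into directed loops, as in Refs. [6,11]. Follow nonzero off-diagonal transmissions until a terminal repeats, subtract the smallest transmission along the resulting loop, and continue until none is left. This gives rates $\nu_\gamma(E)\ge0$ such that

$$J=\langle J_\gamma\rangle,\qquad D\ge\langle D_\gamma\rangle,\qquad\sigma=\langle\sigma_\gamma\rangle,\qquad\langle\,\cdot\,\rangle\equiv\int dE\sum_\gamma\nu_\gamma\,(\cdot), \tag{9}$$

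where, with the sites $i$ of the loop numbered cyclically,

$$J_\gamma=\sum_i(c_i-c_{i+1})f_i,\qquad D_\gamma=\sum_i(c_i-c_{i+1})^2g_i,\qquad\sigma_\gamma=\sum_iK(f_i,f_{i+1}). \tag{10}$$

Repeating a site adds only vanishing terms, so we may take every loop to have exactly $N$ sites. Conversely, any data $(f_i,c_i)$ are realized, up to a common factor in Eq. (10), by a single chiral channel that is open in a vanishingly narrow energy window.

Suppose that every loop with $J_\gamma\ne0$ obeys $\sigma_\gamma\ge|J_\gamma|\Psi(D_\gamma/|J_\gamma|)$, where $\Psi$ is positive, convex and decreasing. With $J^*=\langle|J_\gamma|\rangle\ge|J|$, Jensen's inequality gives

$$\sigma\ge J^*\Psi(D/J^*)\ge|J|\,\Psi(D/|J|). \tag{11}$$

It is therefore enough to study one loop.

## III. THE TUR OF THE PARTICLE CURRENT

We first consider the particle current. The derivation uses only that $w$ is finite, so it also covers any other current with this property. We rescale the weights to $w=1$.

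For a loop with $J_\gamma\ne0$, let $f_+$ and $f_-$ be the largest and smallest occupations, and define

$$\delta=f_+-f_-,\qquad \Delta_i=f_i-f_{i-1},\qquad V=\tfrac12\sum_i|\Delta_i| .$$

If $c_*$ is the midpoint of the range of the weights, then $J_\gamma=\sum_i(c_i-c_*)\Delta_i$. Consequently

$$|J_\gamma|\le V,\qquad\delta\le V,\qquad\sum_i\Delta_i^2\ge\frac{4V^2}N. \tag{12}$$

Taylor's theorem in the first argument gives

$$h(u,v)\ge\tfrac12(u-v)^2,\qquad\frac{(f-f')^2}{2\max g}\le K(f,f')\le\frac{(f-f')^2}{2\min g}. \tag{13}$$

Here $u,v\le1$, and the extrema of $g(f)=f(1-f)$ are taken between $f$ and $f'$. In particular, $K\ge2(f-f')^2$.

We begin with a bound that is accurate at low precision. Let $G$ and $g_*$ be the maximum and minimum of $g$ on $[f_-,f_+]$, and let $\bar f$ be the mean occupation of the loop. The lowest nonzero eigenvalue of the Laplacian on a ring is $2\lambda$, so Eq. (13) yields $\sigma_\gamma\ge(\lambda/G)\sum_i(f_i-\bar f)^2$. The Cauchy–Schwarz inequality then gives

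$$J_\gamma^2\le\frac{D_\gamma}{g_*}\sum_i(f_i-\bar f)^2\le\frac{G}{g_*}\frac{D_\gamma\sigma_\gamma}\lambda .$$

Since $|g'|\le1$, we have $G-g_*\le V$. Equations (12) and (13) also give $\sigma_\gamma\ge2V^2/(NG)$. Thus $g_*/G\ge1-V/G\ge1-N\sigma_\gamma/(2|J_\gamma|)$, and

$$J_\gamma^2\le\frac{D_\gamma\sigma_\gamma}\lambda+\frac N2\,\sigma_\gamma|J_\gamma| . \tag{14}$$

For high precision we introduce the iterated logarithms

$$\ell_0(y)=y,\qquad\ell_{r+1}(y)=\ln[1+\ell_r(y)],\qquad\Lambda_N=\ell_k+\ell_{k'}, \tag{15}$$

where $k=\lfloor N/2\rfloor$ and $k'=\lceil N/2\rceil$. Each $\ell_r$ is increasing and concave in $y\geq0$, vanishes at $y=0$, and decreases with $r$.

The first step is to show that a precise current needs both a nearly full and a nearly empty reservoir. Put $\Pi=J_\gamma^2/D_\gamma$. For any $f_*$, the Cauchy–Schwarz inequality gives $\Pi\le\sum_i(f_i-f_*)^2/g_i$. Each term is convex in $f_i$, so it is at most the larger of its values at $f_+$ and $f_-$. We choose $f_*$ to make these two values equal, which gives $\Pi\le N\delta^2/(\sqrt{g_+}+\sqrt{g_-})^2$.

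Write $f=\sin^2\vartheta$ with $0<\vartheta<\pi/2$, and let $\theta=\vartheta_+-\vartheta_-$. Then

$$\delta=\sin(\vartheta_++\vartheta_-)\sin\theta\ge\sin^2\theta,\qquad\sqrt{g_+}+\sqrt{g_-}=\sin(\vartheta_++\vartheta_-)\cos\theta .$$

Therefore

$$\Pi\le N\tan^2\theta\le\frac{N\delta}{1-\delta}. \tag{16}$$

Jensen's inequality gives $K(f,f')\ge-2\ln\cos(\vartheta-\vartheta')\ge(\vartheta-\vartheta')^2$. The angle changes by at least $2\theta$ in total around the loop, so

$$\sigma_\gamma\ge\frac{4\theta^2}N\ge\frac{4\sin^2\theta}N\ge\frac{4(1-\delta)\Pi}{N^2}. \tag{17}$$

The second step is to bound the cost of emptying a channel in $r$ stages. Minimizing over $v$ shows that, for $t>-1$,

$$h(u,v)+tv\ge u\ln(1+t), \tag{18}$$

with equality at $v=u/(1+t)$. For $t\ge0$ and $b=\ln(1+t)$, this can be strengthened to

$$h(u,v)+tv\ge bu+2b\,(v-u)_+ . \tag{19}$$

Only the case $v>u$ needs proof. Since $\sinh b\ge b$, we have $t-2b\ge e^{-b}-1$. Equation (18) then gives $h+(t-2b)v\ge h+(e^{-b}-1)v\ge-bu$, which is Eq. (19).

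For a sequence $u_0,\dots,u_r$, we apply Eq. (19) to step $j$ with $t=\ell_{r-j}(y)$ and sum. Omitting the argument $y$, we obtain

$$\begin{aligned}\sum_{j=1}^rh(u_{j-1},u_j)+yu_r&\ge\ell_ru_0+2\sum_{j=1}^r\ell_{r-j+1}(u_j-u_{j-1})_+\\&\ge\ell_r\sum_{j=1}^r|u_j-u_{j-1}| .\end{aligned} \tag{20}$$

The third step is to apply this to the loop. We cut the loop at one site with occupation $f_+$ and one with occupation $f_-$. On the arc running from $f_+$ to $f_-$ we set $u=f$, and on the other arc we set $u=1-f$. Each arc starts at its largest value of $u$, which is at least $\delta$. The two final values add up to $1-\delta$. By Eq. (13), every step satisfies $K-\frac12\Delta^2\ge h(u_{j-1},u_j)$. We claim that, for $\delta\ge2/3$ and every $y\ge0$,

$$\sigma_\gamma-\tfrac12\sum_i\Delta_i^2+y(1-\delta)\ge\Lambda_N(y)\,V . \tag{21}$$

Suppose first that the arcs have lengths $k$ and $k'$. Let $P$ be the sum of all increases of $u$ on both arcs, so that $V=\delta+P$. The first step of an arc is not an increase, and all later steps have $\ell_{r-j+1}\ge\ell_k$. By the first line of Eq. (20), the left side of Eq. (21) is at least $\Lambda_N\delta+2\ell_kP\ge\Lambda_NV$.

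Otherwise the shorter arc has $k-m$ steps with $m\ge1$. We apply the second line of Eq. (20) to this arc and to the last $k$ steps of the longer arc. At most $2m$ steps remain, and each obeys

$$K-\tfrac12\Delta^2\ge\tfrac32\Delta^2\ge\ell_k|\Delta|-\tfrac16\ell_k^2 .$$

The left side of Eq. (21) is therefore at least $2\ell_kV+(\ell_{k-m}-\ell_k)\delta-m\ell_k^2/3$. For $j\le k$ we have $\ell_{j-1}-\ell_j=e^{\ell_j}-1-\ell_j\ge\ell_k^2/2$. Since $\delta\ge2/3$, the second term compensates the third. As $2\ell_k\ge\Lambda_N$, Eq. (21) follows.

We now choose $y=\Pi/(2N^2V)$. If $\delta\ge2/3$, Eqs. (12) and (16) give $y(1-\delta)\le1/(2N)\le\frac12\sum_i\Delta_i^2$, so Eq. (21) implies $\sigma_\gamma\ge V\Lambda_N(y)$. If $\delta<2/3$, Eq. (17) gives $\sigma_\gamma\ge2yV\ge V\Lambda_N(y)$. Thus every loop satisfies

$$\sigma_\gamma\ge V\Lambda_N\!\left(\frac{\Pi}{2N^2V}\right). \tag{22}$$

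By concavity, the right side increases with $V$ at fixed $\Pi$. Using $V\ge|J_\gamma|$, we arrive at

$$\sigma_\gamma\ge|J_\gamma|\,\Lambda_N\!\left(\frac{|J_\gamma|}{2N^2D_\gamma}\right). \tag{23}$$

It remains to check that Eq. (11) applies. Equation (14) corresponds to $\Psi(t)=1/(t/\lambda+N/2)$, which is convex and decreasing. For Eq. (23), note that $1/\ell_r(1/t)$ is the $r$-fold iterate of

$$\frac1{\ln(1+1/t)}=\int_0^1t^{1-s}(1+t)^s\,ds .$$

This function is increasing and concave, and so are its iterates. Hence $\ell_r(1/t)$ is convex and decreasing. We conclude that

$$\boxed{\;z\ge\max\left\{\frac{\lambda x}{1+N\lambda x/2},\ \Lambda_N\!\left(\frac x{2N^2}\right)\right\}\;} \tag{24}$$

for every conductor, magnetic field and bias. This is the first main result of this paper.

Near equilibrium $x\to0$, and Eq. (24) reduces to $Q_J=z/x\ge2\sin^2(\pi/N)$. The derivation also shows that $N$ may be replaced by the length of the longest loop. A time-reversal symmetric conductor decomposes into loops of length two, so its cost grows at least as $2\ln x$. Any slower growth requires broken time-reversal symmetry.

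## IV. THE TUR OF THE HEAT CURRENT

The heat current has $c_L=E-\mu$ and $c_R=0$, where $\mu$ is either $\mu_L$ or a reference chemical potential. The probe weights again follow from Eq. (7). For a conductor of finite bandwidth, $w$ is finite and Eq. (24) applies unchanged.

For an infinite bandwidth we replace the supremum by an average. Let $\sigma(E)$ be the integrand of Eq. (5), and define

$$\bar w=\frac1\sigma\int dE\,w(E)\sigma(E),\qquad\bar x=\frac{\bar w|J|}D,\qquad\bar z=\frac{\bar w\sigma}{|J|}. \tag{25}$$

Restoring the scale of the weights in Eq. (14) and solving the quadratic inequality gives

$$|J_\gamma|\le\sqrt{D_\gamma\sigma_\gamma/\lambda}+\tfrac N2w(E)\sigma_\gamma .$$

Summing over loops with the Cauchy–Schwarz inequality yields $|J|\le\sqrt{D\sigma/\lambda}+N\bar w\sigma/2$.

Next we apply Eq. (23) with the scale $\max\{w(E),\bar w\}$, which lies between $\bar w$ and $w(E)+\bar w$. This gives

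$$[w(E)+\bar w]\,\sigma_\gamma\ge|J_\gamma|\,\Lambda_N\!\left(\frac{\bar w|J_\gamma|}{2N^2D_\gamma}\right).$$

The left side sums to $2\bar w\sigma$, and the right side is summed as in Eq. (11). Together, the two inequalities give

$$\boxed{\;Q_{J}\ge\max\left\{\lambda\left(1-\frac{N\bar z}2\right)_+^2,\ \frac1{2\bar x}\Lambda_N\!\left(\frac{\bar x}{2N^2}\right)\right\}\;} \tag{26}$$

This bound holds for either direction of the heat flow. It also holds for the particle current when voltage-temperature probes make $w(E)$ unbounded.

If the biases of a fixed conductor are scaled to zero, $\sigma$ is of second order and $J$ is generically of first order. Then $\bar z\to0$, and we recover the common minimum $2\sin^2(\pi/N)$ of Ref. [8]. Equation (26) supplies an explicit correction to this value at finite bias.

## V. THE MINIMUM VALUE OF THE ENTROPY COST

Let $\Phi_N(x)$ be the infimum of $z$ over all $N$-terminal conductors and currents whose precision is at least $x$. Equation (24) bounds $\Phi_N$ from below. We obtain upper bounds from explicit loops with $w=1$.

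For low precision, put $\varphi_i=2\pi i/N$ and

$$f_i=\frac12+a\cos\varphi_i,\qquad c_i=\frac12-\frac{\sin(\varphi_i-\pi/N)}{2\omega},$$

where $\omega=\max_i|\sin(\varphi_i-\pi/N)|\ge1/\sqrt2$. Then $c_i-c_{i+1}=\sqrt{\lambda/2}\,\cos\varphi_i/\omega$. With $M=\sum_i\cos^2\varphi_i$, Eqs. (10) and (13) give

$$J_\gamma=\sqrt{\frac\lambda2}\,\frac{aM}{\omega},\qquad D_\gamma\le\frac{\lambda M}{8\omega^2},\qquad\sigma_\gamma\le\frac{4\lambda a^2M}{1-4a^2}.$$

The choice $a=x\sqrt{\lambda/2}/(4\omega)$ makes the precision at least $x$. For $\lambda x^2<4$ we thus obtain

$$\frac{\lambda x}{1+N\lambda x/2}\le\Phi_N(x)\le\frac{\lambda x}{1-\lambda x^2/4}. \tag{27}$$

The constant in Eq. (2) is therefore the slope of $\Phi_N$ at the origin.

For high precision we use the sequence that saturates Eq. (18) at every step,

$$u_0=1,\qquad u_j=\frac{u_{j-1}}{1+\ell_{r-j}(y)},\qquad j=1,\dots,r .$$

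It satisfies $\sum_jh(u_{j-1},u_j)\le\ell_r(y)$ and $u_r\le1/(1+y)$. Since $h(p,q)\le q-p$ for $p\le q$, the hole terms $h(1-u_{j-1},1-u_j)$ add up to at most one.

Let $y=2x+1$ and $\epsilon=1/(2x+2)$. We form one arc with $f=u$ and $r=k$, and another with $f=1-u$ and $r=k'$. We then clip all occupations to $[\epsilon,1-\epsilon]$. This joins the arcs into a loop with $f_0=f_N=1-\epsilon$ and $f_k=\epsilon$. It does not increase any $K$, because $K$ decreases when either argument moves toward the other.

We assign $c_i=0$ to the sites $1,\dots,k$ and $c_i=1$ to the others. Then $J_\gamma=1-2\epsilon=x/(x+1)$ and $D_\gamma\le2\epsilon$, so the precision is at least $x$. Hence

$$\Phi_N(x)\le(1+1/x)\,[\Lambda_N(2x+1)+2]. \tag{28}$$

In this loop one group of terminals fills the channel and the other empties it. A stage that lowers the occupation from $u$ to $\epsilon$ costs about $u\ln(u/\epsilon)$. The preceding stage need only bring $u$ down to about $1/\ln(1/\epsilon)$, so each added stage contributes one more logarithm.

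We now show that even the constant $2$ in Eq. (28) is exact for $N\ge4$. Consider any loop with weights in an interval of unit length and with $\xi=|J_\gamma|/D_\gamma$. We claim that

$$\sigma_\gamma/|J_\gamma|\ge\Lambda_N(\xi)+2-o(1)\qquad(\xi\to\infty), \tag{29}$$

uniformly over all such loops at fixed $N$.

If $V\ge2|J_\gamma|$, Eq. (22) gives $\sigma_\gamma/|J_\gamma|\ge2\Lambda_N(\xi/4N^2)$, which is enough. Otherwise Eq. (16) gives $1-\delta\le2N/\xi$. We then take $y=\xi/\ln\xi$, so that $y(1-\delta)\to0$. Since $k\ge2$, we also have $\Lambda_N(y)=\Lambda_N(\xi)-o(1)$.

If one arc has fewer than $k$ steps, Eq. (20) gives $\sigma_\gamma\ge\ell_{k-1}\delta-o(1)$. Because $|J_\gamma|\le V\le N/2$ and $\ell_{k-1}=e^{\ell_k}-1$, Eq. (29) follows.

If the arcs have lengths $k$ and $k'$, we keep the hole term in the first step of each arc. With $\varepsilon=1-u_0\le1-\delta$, this term obeys $h(\varepsilon,1-u_1)\ge1-u_1-\varepsilon+\varepsilon\ln\varepsilon$. Equation (18) with $t=\ell_{r-1}-1$ then gives

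$$K(u_0,u_1)+\ell_{r-1}u_1\ge u_0\ln\ell_{r-1}+1-o(1)=\ell_r+1-o(1).$$

Applying Eq. (20) to the other $r-1$ steps and adding the two arcs, we find

$$\sigma_\gamma\ge\Lambda_N(y)+2-o(1)+2\ell_{k'-1}P . \tag{30}$$

For large $y$ we have $2\ell_{k'-1}\ge\Lambda_N+2$. Since $|J_\gamma|\le V\le1+P$, this proves Eq. (29).

Finally, consider a whole conductor with $w=1$ and $|J|/D\ge x$. Its loops with $\xi<x/\ln x$ carry a total absolute current of at most $Dx/\ln x\le|J|/\ln x$. Applying Eq. (29) to the remaining loops gives

$$z\ge\left(1-\frac1{\ln x}\right)\left[\Lambda_N\!\left(\frac x{\ln x}\right)+2-o(1)\right]=\Lambda_N(x)+2-o(1).$$

Together with Eq. (28), this yields the second main result,

$$\boxed{\;\Phi_N(x)=\ln_{\lfloor N/2\rfloor}x+\ln_{\lceil N/2\rceil}x+2+o(1)\qquad(N\ge4,\ x\to\infty)\;} \tag{31}$$

where $\ln_r$ is the $r$-fold natural logarithm. For $N=2$ and $N=3$, Eqs. (24) and (28) give the same law with an $O(1)$ remainder.

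For example, the largest precision at cost $z$ is $\exp\exp[z/2-1+o(1)]$ with four terminals. With six terminals it is $\exp\exp\exp[z/2-1+o(1)]$.

Equation (24) is also optimal at intermediate precision, up to a constant. There is an absolute constant $C$ such that

$$\boxed{\;\Lambda_N\!\left(\frac x{2N^2}\right)\le\Phi_N(x)\le C\,\Lambda_N\!\left(\frac x{2N^2}\right)\quad\text{for all }N\ge2,\ x>0\;} \tag{32}$$

To prove the upper bound, write $Y=x/2N^2$. The inequality $\ln(1+t)\ge2t/(2+t)$ implies $\Lambda_N(Y)\ge(1/Y+N/4)^{-1}$. If $x\le N/\pi$, Eq. (27) then gives $\Phi_N\le2\lambda x\le8\pi^2Y\le16\pi^2\Lambda_N(Y)$.

If $x>N/\pi$, we repeat the construction of Eq. (28) with $y=4x+3$ and the same $\epsilon$, replacing each $u_j$ by $\tilde u_j=u_j(2-u_j)$. For a step $u>u'$ we have $\tilde u\le2u$ and $u'/u\le\tilde u'/\tilde u\le1$. The particle term is therefore at most $2h(u,u')$. Using $1-\tilde u=(1-u)^2$ and $h(p,q)\le(p-q)^2/q$, the hole term is at most $4(u-u')^2\le8h(u,u')$. Since $x>1/2$, it follows that

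$$\Phi_N(x)\le10(1+1/x)\Lambda_N(4x+3)\le30\,\Lambda_N(20N^2Y)\le30\,[\Lambda_N(20N^2)+\Lambda_N(Y)].$$

The last step uses $\ell_1(st)\le\ell_1(s)+\ell_1(t)$ and the subadditivity of $\ell_1$.

We have $\ell_1(t)\le t/2$ for $t\ge3$, and $1/\ell_1(t)\ge1/t+1/3$ for $t\le3$. Starting from $20N^2$, the iterates thus fall below $3$ within $O(\ln N)$ steps, after which their reciprocals grow at least linearly. Hence $\Lambda_N(20N^2)=O(1/N)$. On the other hand, $\Lambda_N(Y)\ge1/(7N)$ for $x>N/\pi$. This proves Eq. (32).

## VI. REALIZATION WITH PROBE TERMINALS

The loops of Sec. V treat all $N$ occupations as free parameters. We now show that they are also realized by the particle current between $L$ and $R$, with self-consistent probes and single-channel leads. Narrow transmission windows were used for a similar purpose, with three terminals and in linear response, in Ref. [19].

Take a loop and label a site with weight $1$ as $L$ and a site with weight $0$ as $R$. The other sites become voltage-temperature probes. We place the loop at $E=0$, with the band edges below all energies used. Let $\chi_\alpha^0$ be the values that produce the required occupations, and set $b_\alpha=\chi^0_\alpha-\chi^0_R$. With an energy scale $E_*>0$, we define

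$$\chi_R(E)=\chi_R^0+\beta E,\qquad\chi_L(E)=\chi_R(E)+b_L+E/E_* ,$$

and, for each probe,

$$E_p=E_*\left(\frac{b_p}{c_p}-b_L\right),\qquad E_p'=-\frac{c_pE_p}{1-c_p},$$

$$\hat c_p(E)=\frac{E-E_p'}{E_p-E_p'},\qquad\chi_p(E)=\chi_R(E)+\frac{b_p}{c_p}\,\hat c_p(E). \tag{33}$$

After an arbitrarily small change of the loop data, we may assume that $c_p\ne0,1$ and that the energies $0,E_p,E_p'$ are all distinct. All temperatures are positive for large $\beta$. By construction,

$$\hat c_p(0)=c_p,\qquad\chi_p(0)=\chi_p^0,\qquad f_p(E_p)=f_L(E_p),\qquad f_p(E_p')=f_R(E_p').$$

Let the scattering matrix exchange $p$ with $L$ in a window of width $\eta$ around $E_p$, and $p$ with $R$ in a window of width $\eta$ around $E_p'$. Let it permute all terminals cyclically in a window of width $\eta^2$ around $E=0$. Everything else is reflected.

Divided by $\eta$, the conditions of zero particle and energy current are smooth functions of $\eta$ and of the coefficients of $\chi_p$. At $\eta=0$ they are solved by Eq. (33). Their Jacobian is then block diagonal, with the invertible blocks

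$$-\sum_{E=E_p,\,E_p'}g_p(E)\begin{pmatrix}1&E\\E&E^2\end{pmatrix}.$$

By the implicit function theorem, an exact self-consistent state lies within $O(\eta)$ of Eq. (33). Equation (7) has the same limiting matrix up to sign, so the probe weights are $\hat c_p+O(\eta)$.

Inside each window of width $\eta$, the two coupled terminals differ by $O(\eta)$ in both occupation and weight. These windows therefore contribute $O(\eta^3)$ to $J$, $D$ and $\sigma$. Since Eq. (6) is an equality here, we obtain

$$(J,D,\sigma)=\eta^2(J_\gamma,D_\gamma,\sigma_\gamma)+O(\eta^3), \tag{34}$$

and $w$ tends to the range of the loop weights. All upper bounds of Sec. V are continuous in $x$. Hence Eqs. (27), (31) and (32) remain true when the infimum is restricted to the particle current in the geometry of Ref. [8].

Voltage probes suffice when all weights are $0$ or $1$, as in Eq. (28). We give the probes a temperature different from $T_L$ and $T_R$. A probe of weight $1$ gets a single window, coupled to $L$, at the energy where $f_p=f_L$. A probe of weight $0$ is coupled to $R$ in the same way. The argument above then applies with the $1\times1$ blocks $-g_p$. Equation (31) is thus the exact law for the Fano factor of a conductor with $N-2$ voltage probes at freely chosen temperatures.

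This clarifies the scope of Eq. (3). That relation remains valid for probes held at their mean parameters, as noted in Ref. [9]. With two or more floating probes it fails for every $\psi>0$. For instance, with two voltage probes and Fano factor $10^{-4}$, Eq. (28) shows that a cost below $6.8$ per particle suffices. Equation (3) would require more than $8.4$ in a magnetic field, and $19.8$ without one.

Finally, the parameter $w$ cannot be dropped for voltage-temperature probes. Take $N=3$ and the loop $R\to L\to p\to R$, with $f_L=f_R=\epsilon$, $f_p=1-\epsilon$ and $c_p=(\ln\epsilon)^2$. As $\epsilon\to0$, Eq. (10) gives

$$J_\gamma\sim c_p,\qquad D_\gamma\sim2\epsilon c_p^2,\qquad\sigma_\gamma\sim2\ln(1/\epsilon).$$

By Eq. (34), the Fano factor and the entropy production per particle can then both be made arbitrarily small.

## VII. CONCLUSIONS

We have extended the TUR of multi-terminal conductors with broken time-reversal symmetry from linear response to arbitrary bias. The resulting bounds cover particle and heat currents, with or without floating probes. The value $2\sin^2(\pi/N)$ is the initial slope of an optimal cost function $\Phi_N$. At high precision this function is a sum of two iterated logarithms, which we have determined up to a vanishing remainder for $N\ge4$. Chirality and Pauli blocking together thus allow the precision to grow as a tower of $\lfloor N/2\rfloor$ exponentials of the entropy cost. Under time-reversal symmetry it grows at most exponentially.

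Two questions remain open. At intermediate precision we have determined $\Phi_N$ only up to an absolute constant. In the probe geometry we have proved optimality for the particle current, whereas for the heat current we have proved only the lower bounds.
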